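\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=13.5cm,textheight=22cm]{geometry}
\theoremstyle{definition}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{teointro}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{deff}[teo]{Definition}
\newtheorem*{remo}{Remark}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\title{\bf Weak Foci and Nests of Limit Cycles of Planar Polynomial Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the singular points with nonzero, purely imaginary eigenvalues of a real polynomial vector field in the plane. For every degree $n\geq 2$ we prove that their maximal number is $n(n+1)/2-1$. This is the upper bound found by Cima, Gasull and Ma\~nosas in their study of the number of centers. We thus solve the linear version of their problem. The problem for true centers is not solved here.

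In our examples all these points are weak foci of order one, and their traces can be varied independently. It follows that the maximal number of nests of limit cycles in degree $n$ is $n(n+1)/2-1$ or $n(n+1)/2$. This determines the least degree needed to have $M$ nests, unless $M$ is a triangular number.
\end{abstract}

\section{Introduction}

A planar polynomial vector field of degree $n$ is a field $X=P\,\partial_x+Q\,\partial_y$ with $P,Q\in\RR[x,y]$ and $\max(\deg P,\deg Q)=n$. When $P$ and $Q$ are coprime it has at most $n^2$ singular points, and at most $n(n+1)/2$ of them have index $+1$, see A.~Khovanskii \cite{kho} and A.~Cima and J.~Llibre \cite{cl}. Centers have index $+1$, and the indices inside a limit cycle add up to $+1$. So the same number bounds the centers and the nests of limit cycles, and one may ask how far it is from being attained.

Let $C_n$ be the maximal number of centers in degree $n$. A.~Cima, A.~Gasull and F.~Ma\~nosas proved in \cite{cgm1} and \cite{cgm2} that, for $n\geq2$,
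\begin{equation}\label{cgm}
\left\lfloor\frac{n^2+1}{2}\right\rfloor\ \leq\ C_n\ \leq\ \frac{n(n+1)}{2}-1 .
\end{equation}
The lower bound is the maximum among Hamiltonian fields. The two sides differ for every $n\geq4$, and the determination of $C_n$ is Problem 10 in the list \cite{gasull}.

The upper bound uses only the index and the vanishing of the divergence. It therefore applies to \emph{linear centers}, that is, to singular points where $DX$ has zero trace and positive determinant. The Hamiltonian examples are nondegenerate, so the maximal number $L_n$ of linear centers lies in the same interval (\ref{cgm}). Linear centers are the points at which an Andronov--Hopf bifurcation can take place.

\[
\star
\]

Our first result determines $L_n$. It is proved as Theorem \ref{main}.

\begin{teointro}\label{t1}
For every $n\geq2$ we have $L_n=n(n+1)/2-1$.
\end{teointro}

We do not determine $C_n$, and we improve neither side of (\ref{cgm}). Theorem \ref{t1} shows that any improvement of the upper bound must use more than the linear parts at the centers. The points we construct are in fact not centers, as the next statement shows. Its precise form is Theorem \ref{gluing}.

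\begin{teointro}\label{t2}
For every $n\geq2$ there is a vector field of degree $n$ with $n(n+1)/2-1$ weak foci of order one. The traces at these points can be given arbitrary small values by a perturbation of degree $n$.
\end{teointro}

The second part of Hilbert's sixteenth problem asks for the relative position of the limit cycles as well as for their number. J.~Llibre and G.~Rodr\'iguez \cite{lr} showed that every finite configuration occurs in some degree. We consider the optimal degree for cycles placed side by side. Let $\nu(X)$, the \emph{number of nests}, be the largest number of limit cycles of $X$ that bound pairwise disjoint discs. Let $\nu_n$ be its maximum in degree at most $n$. The following is Theorem \ref{nests}.

\begin{teointro}\label{t3}
For every $n\geq2$ we have $n(n+1)/2-1\leq\nu_n\leq n(n+1)/2$. If
\[
n(n-1)/2<M<n(n+1)/2,
\]
then the least degree of a vector field with $\nu(X)\geq M$ is $n$.
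\end{teointro}

We do not decide in general which of the two values $\nu_n$ takes.

The closest earlier construction is that of I.~Itenberg and E.~Shustin \cite{is}. They adapt Viro's patchworking to vector fields in order to prescribe the numbers of attractors, repellers and saddles, and to produce limit cycles. We use the same principle with only two pieces, and we carry out the gluing directly, because we must preserve equalities between traces as well as open conditions.

In Section \ref{prelim} we recall the known bounds and give two criteria for a weak focus to have order one. In Section \ref{models} we describe the two pieces. The outer one is not Hamiltonian and has $n-1$ weak foci. The inner one is Hamiltonian and has $n(n-1)/2$ centers. In Section \ref{glue} we join them, and in Section \ref{conseq} we deduce the results above.

\section{Preliminaries}\label{prelim}

Here we collect the facts on singular points that the construction requires. We fix $n\geq2$, and we write $S_k$ for the space of real polynomials of degree at most $k$ in two variables.

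\subsection{Known bounds}

We use the following results, which are summarized in \cite[Section 2]{gasull}.

\begin{teo}\label{known}
Let $X$ be a vector field of degree $n\geq1$ with coprime components.
\begin{enumerate}
\item $X$ has at most $n(n+1)/2$ singular points of index $+1$, see \cite{kho,cl}.
\item If $n\geq2$ and this number is attained, these points do not all lie on an algebraic curve of degree at most $n-1$, see \cite{cgm1}.
\item If $X$ is Hamiltonian, it has at most $\lfloor (n^2+1)/2\rfloor$ centers, see \cite{cgm2}.
\end{enumerate}
\end{teo}

\subsection{Weak foci}

Let $Z$ be an analytic vector field with a linear center. Parametrize a ray issuing from it by the distance $s$. The return map on this ray is analytic and has the form
\[
s\longmapsto s+v\,s^3+O(s^4).
\]
The map depends analytically on parameters in a family of linear centers. For this, and for the classical theorems of Poincar\'e--Lyapunov, Poincar\'e--Pontryagin and Andronov--Hopf used below, see \cite{chli} and \cite{rous}.

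\begin{deff}
The point is a \emph{weak focus of order one} if $v\neq0$.
\end{deff}

This condition is open among linear centers. It is unaffected by analytic changes of coordinates and by multiplying $Z$ by a nonvanishing function.

\begin{lemma}\label{crit1}
Let $\varphi(t)=c_2t^2+c_3t^3+\cdots$ and $\psi(w)=\kappa w+\cdots$ be analytic, with $\kappa\neq0$, and let $\sigma$ be the sign of $\kappa$. If $c_3\neq0$, the origin is a weak focus of order one of
\[
Z=\big(\varphi(t)-\psi(w)\big)\,\partial_t+\sigma t\,\partial_w .
\]
\end{lemma}

\begin{proof}
The linear part has trace $0$ and determinant $|\kappa|$. Let $Z_0$ be the field obtained on replacing $\varphi$ by its even part. It is reversible under $t\mapsto-t$, so it has a center at the origin. By the Poincar\'e--Lyapunov theorem it has an analytic first integral $V=(t^2+|\kappa|w^2)/2+\cdots$. Then
\[
Z(V)=(Z-Z_0)(V)=c_3t^4+\text{terms of order at least }5 .
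\]
Along one turn of $Z$ starting at distance $s$, the function $V$ therefore changes by $Cs^4+O(s^5)$ with $C\neq0$. The derivative of $V$ along the ray vanishes to order exactly one, so $v\neq0$.
\end{proof}

\begin{lemma}\label{crit2}
Let $Y_\varepsilon$ be an analytic family of vector fields with a linear center $z_\varepsilon$ depending analytically on $\varepsilon$. Suppose that $Y_0$ is Hamiltonian, and put $g=\partial_\varepsilon(\dv Y_\varepsilon)|_{\varepsilon=0}$. Let $D_s$ be the disc bounded by the orbit of $Y_0$ through the point $s$ of a ray issuing from $z_0$. If
\[
\iint_{D_s}g=Cs^4+O(s^5),\qquad C\neq0,
\]
then $z_\varepsilon$ is a weak focus of order one for all small $\varepsilon\neq0$.
\end{lemma}

\begin{proof}
After a translation we may assume that $z_\varepsilon=z_0$. This does not change $g$, because $\dv Y_0=0$. The displacement $\delta(s,\varepsilon)=v(\varepsilon)s^3+O(s^4)$ vanishes identically for $\varepsilon=0$. Write $H(s)$ for the restriction of the Hamiltonian to the ray. The Poincar\'e--Pontryagin formula reads
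\[
H'(s)\,\partial_\varepsilon\delta(s,0)=\pm\iint_{D_s}g .
\]
Since $H'(s)$ vanishes to order exactly one, $v'(0)\neq0$.
\end{proof}

\subsection{Homogeneous fields}

Write a homogeneous field of degree $n$ as $P_n\partial_x+Q_n\partial_y$, with
\[
P_n=x^np(u),\qquad Q_n=x^nq(u),\qquad u=y/x .
\]
By Cartan's formula, the form $\omega=P_n\,dy-Q_n\,dx$ is determined by $d\omega$ and by its contraction with the radial field, see \cite{jou} or \cite[Section 2.3]{mol}. The contraction is $x^{n+1}f(u)$, where $f=up-q$. Direct differentiation gives
\begin{equation}\label{cartan}
\partial_xP_n+\partial_yQ_n=x^{n-1}(np-up'+q')=x^{n-1}\big((n+1)p-f'\big).
\end{equation}
Conversely, monic polynomials $p$ and $f$ of degrees $n$ and $n+1$ define such a field, since $q=up-f$ then has degree at most $n$.

\section{The two models}\label{models}

We construct two vector fields that share the quasi-homogeneous part $y^n\partial_x-x^{n-1}\partial_y$. For the first it is the part of lowest weight, and for the second it is the part of highest weight.

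\subsection{The outer model}\label{outer}

Choose a monic polynomial $f$ of degree $n+1$ with $n+1$ distinct real roots. Its critical points $u_1<\dots<u_n$ are real and simple, and
\begin{equation}\label{sign}
f(u_k)f''(u_k)<0\qquad\text{for all }k .
\end{equation}
Put $b=u_n$ and choose $a<u_1$. We move the last root of $f'$ to the left of all the others by setting
\[
p(u)=\frac{f'(u)}{n+1}\cdot\frac{u-a}{u-b},\qquad q=up-f .
\]
Let $P_n$ and $Q_n$ be the corresponding homogeneous polynomials. We have $P_n(0,y)=y^n$. Moreover $(n+1)p-f'=(b-a)f'/(u-b)$, so (\ref{cartan}) gives
\begin{equation}\label{gamma}
(\partial_xP_n+\partial_yQ_n)(0,y)=\gamma\,y^{n-1},\qquad \gamma=(n+1)(b-a)\neq0 .
\end{equation}

Let $\mathcal R$ be the space of polynomials $r(u)$ of degree at most $n-1$ with $r(0)=0$. It has dimension $n-1$. For $r\in\mathcal R$ put $\widetilde r(x,y)=x^nr(y/x)$.

\begin{deff}
The \emph{outer model} is the family
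\[
X^{\rm out}_r=P_n\,\partial_x+\big(Q_n+\widetilde r-x^{n-1}\big)\,\partial_y,\qquad r\in\mathcal R .
\]
\end{deff}

\begin{prop}\label{prop-out}
The field $X^{\rm out}_0$ has $n-1$ weak foci of order one, at the points
\[
(x_k,\,u_kx_k),\qquad x_k=-1/f(u_k),\qquad 1\leq k\leq n-1 .
\]
The map sending $r$ to the traces of $X^{\rm out}_r$ at the continuations of these points has invertible differential at $r=0$.
\end{prop}

\begin{proof}
In the coordinates $u=y/x$ and $z=1/x$ we have
\begin{equation}\label{chart}
X^{\rm out}_r=-z^{1-n}\Big(\big(f(u)-r(u)+z\big)\,\partial_u+z\,p(u)\,\partial_z\Big).
\end{equation}
For $k\leq n-1$ we have $p(u_k)=f'(u_k)=0$. Thus, for small $r$, there is a singular point at $u=u_k$, $z=r(u_k)-f(u_k)\neq0$. The linear part at this point of the field in the large parentheses is
\[
\begin{pmatrix}-r'(u_k)&1\\ \big(r(u_k)-f(u_k)\big)\,p'(u_k)&0\end{pmatrix}.
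\]
For $r=0$ its trace is zero and its determinant is
\[
f(u_k)\,p'(u_k)=\frac{f(u_k)f''(u_k)}{n+1}\cdot\frac{u_k-a}{u_k-b}.
\]
This is positive by (\ref{sign}) and because $a<u_k<b$. So the point is a linear center.

The differential of the trace map at $r=0$ is $r\mapsto\big(x_k^{n-1}r'(u_k)\big)_{k\leq n-1}$. Since $\deg r'\leq n-2$ and $r(0)=0$, it is injective, hence bijective.

To find the order, take $r=0$ and fix $k$. Put $\kappa=f(u_k)$, and let $\sigma$ be the common sign of $\kappa$ and $p'(u_k)$. Define local analytic coordinates $t=t(u)$ and $w$ by
\[
\int_{u_k}^up=\frac{\sigma t^2}{2},\qquad t'(u_k)>0,\qquad z=-\kappa e^w .
\]
Then $p=\sigma t\,t'(u)$. Write $f(u)-\kappa=\varphi(t)$. Up to a nonvanishing factor, (\ref{chart}) becomes
\[
\big(\varphi(t)-\kappa(e^w-1)\big)\,\partial_t+\sigma t\,\partial_w .
\]
From $\varphi'(t)\,t'(u)=f'(u)$ we get
\[
\frac{\varphi'(t)}{t}=\sigma\,\frac{f'(u)}{p(u)}=\sigma(n+1)\,\frac{u-b}{u-a}.
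\]
The right-hand side has nonzero derivative at $u_k$, so the coefficient of $t^3$ in $\varphi$ is not zero. Lemma \ref{crit1} applies.
\end{proof}

\subsection{The inner model}

Let $T_m$ and $U_m$ be the Chebyshev polynomials, defined by $T_m(\cos\theta)=\cos m\theta$ and $U_{m-1}=T_m'/m$. Both $T_m$ and $U_{m-1}$ have leading coefficient $2^{m-1}$, and
\begin{equation}\label{cheb}
U_{m-2}(t)=\frac{t\,T_m'(t)}{m}-T_m(t)\qquad(m\geq2).
\end{equation}
In coordinates $(\xi,\eta)$, put
\[
H=\frac{T_n(\xi)}{\alpha}+\frac{T_{n+1}(\eta)}{\beta},\qquad \alpha=n\,2^{n-1},\quad \beta=(n+1)\,2^n .
\]
The polynomials $A(\eta)=\partial_\eta H$ and $B(\xi)=\partial_\xi H$ are monic, of degrees $n$ and $n-1$. For $h\in S_{n-2}$ put $\widetilde h(\xi,\eta)=\int_0^\eta h(\xi,t)\,dt$.

\begin{deff}
The \emph{inner model} is the family
\[
X^{\rm in}_h=A(\eta)\,\partial_\xi+\big(\widetilde h-B(\xi)\big)\,\partial_\eta,\qquad h\in S_{n-2}.
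\]
\end{deff}

We have $\dv X^{\rm in}_h=h$. The field $X^{\rm in}_0$ is Hamiltonian, and its singular points form the grid
\[
(\xi_i,\eta_j)=\Big(\cos\frac{i\pi}{n},\ \cos\frac{j\pi}{n+1}\Big),\qquad 1\leq i\leq n-1,\quad 1\leq j\leq n .
\]
Here $T_n(\xi_i)=(-1)^i$ and $T_{n+1}(\eta_j)=(-1)^j$. The Jacobian determinant $B'(\xi_i)A'(\eta_j)$ has sign $(-1)^{i+j}$. So the set $\mathcal C$ of grid points with $i+j$ even consists of nondegenerate centers. One side of the grid has an even number of points, so
\[
|\mathcal C|=n(n-1)/2=\dim S_{n-2}.
\]

The points of $\mathcal C$ are the nodes of the Lissajous curve $T_n(\xi)=T_{n+1}(\eta)$. Such sets are well known in interpolation theory, where they occur as the interior Padua points, see \cite{padua}. We prove the property we need by the Euler--Jacobi argument used in \cite{kho} and \cite{cgm1}.

\begin{prop}\label{prop-in}
The evaluation map $S_{n-2}\to\RR^{\mathcal C}$ is bijective. Consequently, the map sending $h$ to the traces of $X^{\rm in}_h$ at the continuations of the points of $\mathcal C$ has invertible differential at $h=0$.
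\end{prop}

\begin{proof}
By the residue theorem, $\sum_i\xi_i^k/B'(\xi_i)=0$ for $0\leq k\leq n-3$, and $\sum_j\eta_j^l/A'(\eta_j)=0$ for $0\leq l\leq n-2$. A monomial $\xi^k\eta^l$ of degree at most $2n-4$ satisfies one of these two inequalities. Hence, for $h\in S_{n-2}$,
\[
\sum_{i,j}\frac{h(\xi_i,\eta_j)^2}{B'(\xi_i)A'(\eta_j)}=0 .
\]
If $h$ vanishes on $\mathcal C$, all the remaining denominators are negative, so $h$ vanishes on the whole grid. Its degree in each variable is at most $n-2$, so $h=0$. The dimensions agree, and the first claim follows.

The trace of $X^{\rm in}_h$ at a singular point is the value of $h$ there. Thus the differential of the trace map at $h=0$ is the evaluation map.
\end{proof}

The gluing will perturb the inner model in one particular direction, which we now examine.

\begin{prop}\label{melnikov}
The polynomial $G=U_{n-1}(\eta)-U_{n-2}(\xi)$ vanishes on $\mathcal C$. At each point of $\mathcal C$, with $D_s$ as in Lemma \ref{crit2}, we have $\iint_{D_s}G=Cs^4+O(s^5)$ with $C\neq0$.
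\end{prop}

\begin{proof}
Fix $(\xi_i,\eta_j)\in\mathcal C$ and let $H_0$ be the value of $H$ there. Put
\[
\Psi(\xi)=T_n(\xi)-(-1)^i,\qquad \Phi(\eta)=T_{n+1}(\eta)-(-1)^j .
\]
These have double zeros at $\xi_i$ and $\eta_j$. Since $i+j$ is even, (\ref{cheb}) gives
\[
G=\frac{\eta\,\Phi'}{n+1}-\Phi-\frac{\xi\,\Psi'}{n}+\Psi ,
\]
which vanishes at the point.

For small $s$ the disc $D_s$ is convex. The function $H$, and hence $\Phi$, takes equal values at the two ends of each vertical chord. So $\iint_{D_s}\Phi'=0$, and
\[
\iint_{D_s}\eta\,\Phi'=\iint_{D_s}(\eta-\eta_j)\,\Phi'=2\iint_{D_s}\Phi+O(s^5).
\]
The same argument applies to $\xi\Psi'$.

Let $E(s)=\iint_{D_s}(H-H_0)$, which has order exactly $s^4$. We have $H-H_0=\Psi/\alpha+\Phi/\beta$. The quadratic parts of the two summands have equal integrals over an ellipse bounded by a level curve of their sum. Hence
\[
\iint_{D_s}\Psi=\frac{\alpha}{2}\,E(s)+O(s^5),\qquad \iint_{D_s}\Phi=\frac{\beta}{2}\,E(s)+O(s^5).
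\]
Therefore, up to $O(s^5)$,
\[
\iint_{D_s}G=\frac12\left[\Big(\frac{2}{n+1}-1\Big)\beta-\Big(\frac2n-1\Big)\alpha\right]E(s)=-n\,2^{n-2}E(s).\qedhere
\]
\end{proof}

\section{Gluing}\label{glue}

We now place a small copy of the inner model at the origin of the outer one. The parameters $h$ and $r$ are then used to make all the traces vanish again.

\subsection{The family}

For $\varepsilon\neq0$, $h\in S_{n-2}$ and $r\in\mathcal R$, define $X_{\varepsilon,h,r}=P\,\partial_x+Q\,\partial_y$ by
\begin{align*}
P&=P_n(x,y)-y^n+\varepsilon^{n^2}A(\varepsilon^{-n}y),\\
Q&=Q_n(x,y)+\widetilde r(x,y)-\varepsilon^{n^2-1}B(\varepsilon^{-n-1}x)+\varepsilon^{n^2-1}\,\widetilde h(\varepsilon^{-n-1}x,\varepsilon^{-n}y).
\end{align*}
This is a vector field of degree $n$.

\begin{lemma}\label{scales}
The following statements hold.
\begin{enumerate}
\item The coefficients of $X_{\varepsilon,h,r}$ are polynomials in $(\varepsilon,h,r)$, and $X_{0,h,r}=X^{\rm out}_r$.
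\item In the coordinates given by $x=\varepsilon^{n+1}\xi$, $y=\varepsilon^n\eta$ we have $X_{\varepsilon,h,r}=\varepsilon^{n^2-n-1}\,Y_{\varepsilon,h,r}$. The coefficients of $Y_{\varepsilon,h,r}$ are polynomials in $(\varepsilon,h,r)$, and
\begin{equation}\label{div}
Y_{0,h,r}=X^{\rm in}_h,\qquad \dv Y_{\varepsilon,h,r}=h+\varepsilon\gamma\,\eta^{n-1}+O(\varepsilon^2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A$ and $B$ are monic of degrees $n$ and $n-1$, the terms containing them are polynomial in $\varepsilon$ and reduce to $y^n$ and $-x^{n-1}$ at $\varepsilon=0$. A monomial $\xi^k\eta^l$ of $\widetilde h$ has $k+l\leq n-1$ and $k\leq n-2$. It contributes $x^ky^l$ times $\varepsilon$ to the power
\[
n^2-1-n(k+l)-k\ \geq\ n^2-1-n(n-1)-(n-2)=1 .
\]
This proves the first statement.

For the second, the homogeneity of $P_n$, $Q_n$ and $\widetilde r$ gives
\[
Y_{\varepsilon,h,r}=X^{\rm in}_h+\big(P_n(\varepsilon\xi,\eta)-\eta^n\big)\,\partial_\xi+\varepsilon\,(Q_n+\widetilde r)(\varepsilon\xi,\eta)\,\partial_\eta .
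\]
The last two terms vanish at $\varepsilon=0$. The divergence is
\[
h+\varepsilon\,\big(\partial_xP_n+\partial_yQ_n+\partial_y\widetilde r\big)(\varepsilon\xi,\eta).
\]
The polynomial $\widetilde r$ is divisible by $x$, so (\ref{div}) follows from (\ref{gamma}).
\end{proof}

\subsection{The weak foci}

Put $N=\dim S_{n-2}+\dim\mathcal R=n(n+1)/2-1$.

\begin{teo}\label{gluing}
There are analytic germs $h(\varepsilon)$ and $r(\varepsilon)$, vanishing at $\varepsilon=0$, such that for every small $\varepsilon>0$:
\begin{enumerate}
\item the field $X_{\varepsilon,h(\varepsilon),r(\varepsilon)}$ has $N$ distinct weak foci of order one;
\item the map $S_{n-2}\times\mathcal R\to\RR^N$, given by the traces of $X_{\varepsilon,h,r}$ at the continuations of these points, is a local diffeomorphism at $(h(\varepsilon),r(\varepsilon))$.
\end{enumerate}
\end{teo}

\begin{proof}
The points of $\mathcal C$ are nondegenerate zeros of $Y_{0,0,0}$. They continue analytically to zeros of $Y_{\varepsilon,h,r}$ with positive Jacobian determinant. Let $\tau^{\rm in}(\varepsilon,h,r)$ be the vector of traces of $Y_{\varepsilon,h,r}$ at them. In the same way, the $n-1$ points of Proposition \ref{prop-out} continue to zeros of $X_{\varepsilon,h,r}$ with positive determinant and traces $\tau^{\rm out}(\varepsilon,h,r)$.

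The map $\tau=(\tau^{\rm in},\tau^{\rm out})$ is analytic near the origin and vanishes there. By Lemma \ref{scales}, at $\varepsilon=0$ the first component depends only on $h$ and the second only on $r$. So the differential of $\tau$ with respect to $(h,r)$ at the origin is block diagonal. It is invertible by Propositions \ref{prop-out} and \ref{prop-in}. The implicit function theorem gives $h(\varepsilon)$ and $r(\varepsilon)$ with $\tau(\varepsilon,h(\varepsilon),r(\varepsilon))=0$.

In the coordinates $(x,y)$ the inner points tend to the origin with $\varepsilon$, and the outer points do not. We thus have $N$ distinct linear centers. The differential of $\tau$ with respect to $(h,r)$ remains invertible for small $\varepsilon$. The traces of $X_{\varepsilon,h,r}$ differ from the components of $\tau$ only by nonzero factors depending on $\varepsilon$. This proves the second statement.

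The outer points have order one for $\varepsilon=0$, hence for small $\varepsilon$. For the inner points we apply Lemma \ref{crit2} to $Y_{\varepsilon,h(\varepsilon),r(\varepsilon)}$. By (\ref{div}), the divergence of this field is $\varepsilon g+O(\varepsilon^2)$, where
\[
g=\gamma\,\eta^{n-1}+h'(0),\qquad h'(0)\in S_{n-2}.
\]
The divergence vanishes at the inner points, which tend to those of $\mathcal C$. Dividing by $\varepsilon$ and passing to the limit, we see that $g$ vanishes on $\mathcal C$. So does the polynomial $G$ of Proposition \ref{melnikov}. The difference $g-2^{1-n}\gamma\,G$ lies in $S_{n-2}$, so it is zero by Proposition \ref{prop-in}. Since $\gamma\neq0$, Proposition \ref{melnikov} gives the hypothesis of Lemma \ref{crit2} at every point of $\mathcal C$.
\end{proof}

\section{Linear centers and nests}\label{conseq}

We combine Theorem \ref{gluing} with the bounds of Section \ref{prelim}, and then write out the first degree in which the two sides of (\ref{cgm}) differ.

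\subsection{The maximal numbers}

\begin{teo}\label{main}
For $n\geq2$, a vector field of degree $n$ has at most $N=n(n+1)/2-1$ linear centers, and this number is attained.
\end{teo}

\begin{proof}
The number is attained by Theorem \ref{gluing}. The upper bound is that of \cite{cgm1}, and we recall how it follows from Theorem \ref{known}.

Suppose first that the components have a nonconstant common factor. A nondegenerate singular point is not a zero of this factor. So the linear centers are singular points of index $+1$ of a field of lower degree with coprime components, and there are at most $n(n-1)/2\leq N$ of them.

Now let the components be coprime. If $\dv X\neq0$, the linear centers have index $+1$ and lie in the zero set of a nonzero polynomial of degree at most $n-1$. Items 1 and 2 of Theorem \ref{known} give the bound. If $\dv X=0$, they are centers of a Hamiltonian field, and item 3 gives at most $\lfloor(n^2+1)/2\rfloor\leq N$.
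\end{proof}

\begin{teo}\label{nests}
For $n\geq2$ there is a vector field of degree $n$ with $n(n+1)/2-1$ hyperbolic limit cycles bounding pairwise disjoint discs. Every field of degree at most $n$ has $\nu(X)\leq n(n+1)/2$. If $n(n-1)/2<M<n(n+1)/2$, the least degree of a field with $\nu(X)\geq M$ is $n$.
\end{teo}

\begin{proof}
Fix a small $\varepsilon>0$ in Theorem \ref{gluing}, and choose disjoint discs around the $N$ weak foci. Vary $(h,r)$ so that the trace becomes small and positive at each stable focus, and small and negative at each unstable one. The foci have order one, so the Andronov--Hopf theorem gives a hyperbolic limit cycle in each disc.

For the upper bound, take finitely many disjoint discs bounded by limit cycles of $X$. The field has winding number $1$ along each boundary. This remains true after a small perturbation of degree $n$, which we choose with coprime components and nondegenerate zeros. Each disc then contains a zero of index $+1$, and item 1 of Theorem \ref{known} applies.

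The same argument in degree $n-1$ gives the bound $n(n-1)/2$, and the last statement follows.
\end{proof}

\subsection{An example}

For $n=4$, the bounds (\ref{cgm}) are $8$ and $9$. In Section \ref{outer} take
\[
f=u^5-\tfrac{50}{3}u^3+45u,\qquad f'=5(u^2-1)(u^2-9),\qquad b=3,\quad a=-4 .
\]
Then $p=(u^2-1)(u+3)(u+4)$, and $X^{\rm out}_0$ is the system
\begin{align*}
\dot x&=y^4+7xy^3+11x^2y^2-7x^3y-12x^4,\\
\dot y&=7y^4+\tfrac{83}{3}xy^3-7x^2y^2-57x^3y-x^3 .
\end{align*}
Its divergence is $35(y^2-x^2)(y+3x)$, and its three weak foci are
\[
\Big(-\frac1{72},\frac1{24}\Big),\qquad\Big(\frac3{88},-\frac3{88}\Big),\qquad\Big(-\frac3{88},-\frac3{88}\Big).
\]
The origin is a singular point of multiplicity $12$. The inner model, with Hamiltonian $T_4(\xi)/32+T_5(\eta)/80$, splits it into six saddles and six further weak foci. We obtain a quartic system with nine weak foci and, after a small perturbation, a quartic system with at least nine nests of limit cycles.

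\end{document}
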